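\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbk}{\mathbb K}
\newcommand{\SK}{\mathcal K}
\newcommand{\SF}{\mathcal F}
\newcommand{\SC}{\mathcal C}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Affine actions and knot concordance]{Affine actions and
filtrations of the knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cochran and Kim on the solvable
and Grope filtrations of the knot concordance group. Given $n\ge1$ and
a knot $K$ whose Alexander polynomial has degree greater than $2$, the
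theorem provides infinitely many knots that agree with $K$ modulo
$n$-solvability, are pairwise distinct modulo $(n.5)$-solvability, and
have the Alexander modules and Seifert presentations of $K$ through
order $n-1$. The difficult step is to find finitely many elements of
the $n$-th derived subgroup of the knot group, at least one of which
survives in any given $n$-cylinder. We deduce this from the fact that
commuting transformations with one fixed point each have the same fixed
point. Algebraic $n$-solutions, the free differential calculus and
higher-order Blanchfield forms are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Two oriented knots in $S^3$ are \emph{concordant} if they cobound a
locally flat annulus in $S^3\times[0,1]$. Connected sum makes the
concordance classes into an abelian group $\SC$; we write $K-K'$ for
$K\#(-K')$. Cochran, Orr and Teichner \cite{COT1} filtered this group
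by the subgroups of \emph{$n$-solvable} knots,
$$
\cdots\subset\SF_{(n.5)}\subset\SF_{(n)}\subset\cdots\subset
\SF_{(0.5)}\subset\SF_{(0)}\subset\SC ,
$$
and Cochran and Teichner \cite{CT} proved that every
$\SF_{(n)}/\SF_{(n.5)}$ has positive rank. In another direction, work
of Livingston \cite{Li}, completed by Kim \cite{K1}, showed that a
Seifert form with nontrivial Alexander polynomial is shared by
infinitely many concordance classes. Cochran and Kim
\cite[Theorem 5.1]{CK} found the following common refinement. Its terms
are recalled in Sections~\ref{sec:cyl} and~\ref{sec:main}.

\begin{main}[Cochran--Kim]
Let $n\ge1$, and let $K$ be a knot whose Alexander polynomial has degree
$d$. Assume that $d>2$, or that $n=1$ and $d=2$. Fix a Seifert surface
$\Sigma$ for $K$. There are knots $K_0=K,K_1,K_2,\dots$ with the
following properties.
\begin{itemize}
\item[(1)] $K_i$ and $K$ cobound a smooth symmetric Grope of height
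$n+2$ in $S^3\times[0,1]$, the knot $K_i-K$ is $n$-solvable, and $K_i$
is $n$-solvequivalent to $K$.
\item[(2)] For $i\ne j$, the knots $K_i$ and $K_j$ are not
$(n.5)$-solvequivalent, their difference is not $(n.5)$-solvable, and
they cobound no symmetric Grope of height $n+2.5$ in $S^3\times[0,1]$.
\item[(3)] The knot groups $G_i$ and $G$ of $K_i$ and $K$ admit an
isomorphism $G_i/G_i^{(n+1)}\cong G/G^{(n+1)}$ respecting peripheral
structures. The integral Alexander modules of $K_i$ and $K$ agree in
orders $0,\dots,n-1$.
\item[(4)] $K_i$ has a Seifert surface with the same Seifert
presentations as $\Sigma$ in orders $0,\dots,n-1$, and with the same
Seifert matrix.
\item[(5)] For $i>j$, the class of $K_i-K_j$ in $\SF_{(n)}/\SF_{(n.5)}$
has infinite order.
\item[(6)] The Rasmussen invariant $s(K_i)$ and the
Ozsv\'ath--Szab\'o invariant $\tau(K_i)$ are independent of $i>0$.
\end{itemize}
\end{main}

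The purpose of this paper is to give a simpler proof of the whole
theorem. As in \cite{CT,CK}, we obtain $K_i$ by infecting $K$ with
knots of large signature along finitely many curves in $G^{(n)}$. The
difficulty is to choose the curves in advance so that, for \emph{every}
$n$-cylinder $W$, one of them is nontrivial in
$\pi_1(W)/\pi_1(W)^{(n+1)}_r$. In \cite{CK} this is done by counting
dimensions. Higher-order Blanchfield forms bound the rank of what dies
in $W$. An inspection of a matrix reduction of Harvey \cite{Ha} shows
that the Seifert surface complement spans each localized Alexander
module over a skew field. These facts are encoded in the notion of an
\emph{algebraic $n$-solution}, and an induction in the free differential
calculus then produces linearly independent tuples of commutators. Kim's
later refinement for slice knots \cite{K2} also uses algebraic
$n$-solutions. Cochran, Harvey and Leidy \cite{CHL} and Horn \cite{Ho}
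avoid them and prove that the filtration quotients have infinite rank,
but their examples are iterated doubles, not modifications of an
arbitrary given knot.

We replace the dimension count by a fixed point argument. Let $X$ be a
finite generating set for the fundamental group of the complement of
$\Sigma$, and put
\begin{equation}\label{eq:S}
S_1=X,\qquad S_{k}=\{\,[a,xax^{-1}] : a\in S_{k-1},\ x\in X\,\}.
\end{equation}
Our curves represent the elements of $S_n$. At each level $k\le n$,
Poincar\'e duality in $W$ gives an affine action of $G$ with no common
fixed point. An element $a\in S_{k-1}$ that survived the previous level
has exactly one fixed point $v$. If all the elements $[a,xax^{-1}]$
died, then every $x$ would fix $v$, and it would follow that $G$ fixes
$v$. Thus we follow only one element from each level to the next. We do
not recover the lower bound on the \emph{number} of surviving curves in
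\cite[Theorem 5.13]{CK}, which the Main Theorem does not require.

There is a second saving. The argument sees only $G/G^{(n+1)}$, so it
applies directly to cylinders bounded by the infected knots. The
auxiliary cylinders that \cite{CK} builds from $0$-solutions, and the
gluings involving them, become unnecessary. Parts (2) and (5) follow
from one inequality.

Commutators of the form $[a,xax^{-1}]$ already occur among the tuples of
\cite{CT,CK}. The way a fixed point spreads from a subgroup to the whole
group is analogous to the use of Popa's $q$-normal subgroups by Peterson
and Thom \cite[Theorem 5.6]{PT}. The supporting lemmas are largely
known, and we indicate their origins as we prove them. No result of
\cite{CK} is assumed. We quote only background of the kind that is also
quoted there: the Ore and Strebel properties of certain group rings,
basic facts on $\rho$-invariants and Gropes, and the genus bounds for
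$s$ and $\tau$.

Section~\ref{sec:cyl} recalls $n$-cylinders, and
Section~\ref{sec:homology} constructs the cohomology classes that give
the affine actions. Section~\ref{sec:rho} treats the signature
obstruction. In Section~\ref{sec:main} we deduce the Main Theorem from
the survival of $S_n$, which is proved in Section~\ref{sec:affine}.

\section{$n$-cylinders and Gropes}\label{sec:cyl}

Manifolds are compact and oriented, and are topological unless said to
be smooth. We replace them by homotopy equivalent finite complexes when
we use cellular chains. The exterior of a knot $K$ is $E_K$, and its
zero surgery is $M_K$. The derived series of a group $\pi$ is
$\pi^{(0)}=\pi$, $\pi^{(k+1)}=[\pi^{(k)},\pi^{(k)}]$.

\begin{defn}[\cite{CK}]
Let $W$ be a connected spin $4$-manifold with nonempty boundary, such
that inclusion induces $H_1(M)\cong H_1(W)\cong\Z$ for every component
$M$ of $\p W$. Let $\pi=\pi_1(W)$, and let $I$ be the image of
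$H_2(\p W)$ in $H_2(W)$. We call $W$ an \emph{$n$-cylinder} if
$H_2(W)/I$ has rank $2r$ and there are classes
$$
\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(n)}])
$$
such that the equivariant intersection form $\lambda$ and the
self-intersection form vanish on the span of the $\ell_i$, and
$\lambda(\ell_i,d_j)=\delta_{ij}$. It is an \emph{$(n.5)$-cylinder} if,
in addition, the $\ell_i$ lift to classes in
$H_2(W;\Z[\pi/\pi^{(n+1)}])$ on whose span both forms vanish.

Let $h$ be $n$ or $n.5$. A knot $K$ is \emph{$h$-solvable} if $M_K$
bounds an $h$-cylinder. Knots $K$ and $K'$ are
\emph{$h$-solvequivalent} if $M_K\sqcup-M_{K'}$ bounds an $h$-cylinder.
\end{defn}

When $\p W$ is connected, duality gives $I=0$, so this is the
solvability of \cite{COT1}. The next lemma uses the standard cobordism
for a connected sum; compare \cite[Lemma 4.2]{COT2} and
\cite[Proposition 2.7]{CK}.

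\begin{lem}\label{lem:sum}
If $L=L_1\#\cdots\#L_p$ is $h$-solvable, then $\coprod_i M_{L_i}$ bounds
an $h$-cylinder.
\end{lem}

\begin{proof}
To $(\coprod M_{L_i})\times[0,1]$ attach $p-1$ one-handles joining the
components, and $p-1$ zero-framed two-handles equating the meridians of
consecutive $L_i$. This is a cobordism $C$ from $\coprod M_{L_i}$ to
$M_L$. Each boundary component carries $H_1(C)\cong\Z$, and
$H_2(C)=\bigoplus H_2(M_{L_i})$ with $\Z$ or $\Z/2$ coefficients. Hence
$C$ is spin, and both spin structures of $M_L$ extend over it.

Let $Z$ be an $h$-cylinder with boundary $M_L$, and put
$W=C\cup_{M_L}Z$. Then $W$ is spin. The Mayer--Vietoris sequence gives
the condition on $H_1$ and identifies $H_2(W)/I$ with the cokernel of
$H_2(M_L)\to H_2(Z)$. By naturality of the forms, the classes
$\ell_i,d_i$ for $Z$, with their lifts if $h=n.5$, serve for $W$.
\end{proof}

A (symmetric) \emph{grope} of height $0$ is a circle. One of height
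$k+1$ is an oriented surface with one boundary circle, with gropes of
height $k$ attached along a symplectic basis of curves. For height
$k.5$, the gropes attached along each dual pair have heights $k$ and
$k-1$. The \emph{tips} are the basis curves of the top surfaces, or the
circle itself in height $0$. A \emph{capped} grope consists of a grope,
its \emph{body}, and disks attached along the tips. A \emph{Grope} is a
grope embedded in a $4$-manifold with its standard framing. Two knots
\emph{cobound} a Grope if they are the boundary, one at each end of
$S^3\times[0,1]$, of a Grope whose bottom surface has two boundary
circles. See \cite[Section 3]{CT} for details.

\begin{prop}[{\cite[Theorem 8.11]{COT1}}]\label{prop:gropesolv}
If $K$ and $K'$ cobound a Grope of height $h+2$, then $K-K'$ is
$h$-solvable.
\end{prop}

The cited theorem concerns a knot bounding a Grope in $B^4$. To reduce
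to that case, delete a neighborhood of an arc in the bottom surface that
joins $K$ to $K'$ and misses the basis curves.

\section{Cohomology of an $n$-cylinder and its boundary}
\label{sec:homology}

A group is \emph{PTFA} if it has a finite normal series with
torsion-free abelian quotients; subgroups inherit this property. We use
two facts about such a group $\G$. First, $\Q\G$ is an Ore domain, so it
has a skew field of fractions $\SK$, which is flat over it
\cite[Proposition 2.5]{COT1}. Second, by a theorem of Strebel
\cite[Section 1]{Str}, a map of free $\Q\G$-modules, of any ranks, is
injective if it becomes injective on applying $\Q\otimes_{\Q\G}-$.
Applied to a square submatrix, this shows that the $\SK$-rank of a
matrix over $\Q\G$ is at least the rank of its augmentation. So for a
complex $C$ of finitely generated free $\Q\G$-modules,
\begin{equation}\label{eq:strebel}
H_i(\Q\otimes_{\Q\G}C)=0\quad\Longrightarrow\quad
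H_i(\SK\otimes_{\Q\G}C)=0 .
\end{equation}

In this section $W$ is an $n$-cylinder, $M$ is a component of $\p W$,
and $\pi=\pi_1(W)$. The \emph{rational derived series} \cite{Ha} is
given by $\pi^{(0)}_r=\pi$ and
$\pi^{(k+1)}_r=\ker\big(\pi^{(k)}_r\to H_1(\pi^{(k)}_r;\Q)\big)$. Set
$$
\G_k=\G_k(W)=\pi/\pi^{(k)}_r .
$$
This group is PTFA, $\G_k^{(k)}=1$, and $\G_1\cong\Z$. Fix $k\ge1$ and
let $\SK$ be the skew field of $\G_k$. The first lemma is contained in
\cite[Section 3]{CK}.

\begin{lem}\label{lem:rank}
$H_*(\p W;\SK)=0$ and $\dim_\SK H_2(W;\SK)=2r$.
\end{lem}

\begin{proof}
Let $\gamma\subset M$ be a circle generating $H_1(M)$. It is nontrivial
in $\G_k$, so $H_*(\gamma;\SK)=0$. Applying \eqref{eq:strebel} to
$(M,\gamma)$ and $(W,\gamma)$ gives $H_i(M;\SK)=H_i(W;\SK)=0$ for
$i\le1$. By duality, $H_*(\p W;\SK)=0$ and $H_i(W;\SK)=0$ for $i\ne2$.
Therefore $\dim H_2(W;\SK)=\chi(W)=b_2(W)-b_3(W)$. If $\p W$ has $q$
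components, the rational homology sequence of $(W,\p W)$, starting at
$H_4(W,\p W)$, gives
$$
0\to\Q\to\Q^q\to H_3(W;\Q)\to\Q\to\Q^q\to I\otimes\Q\to0 .
$$
Hence $b_3(W)=\rk I$ and $\chi(W)=2r$.
\end{proof}

The next proposition takes the place of the Blanchfield form. The
correction of a relative class in its proof goes back to
\cite[Lemma 4.5]{COT1}.

\begin{prop}\label{prop:class}
Suppose $k\le n$. Let $R$ be a ring with $\Q\G_k\subset R\subset\SK$
that is closed under the standard involution. If $H_1(M;R)\ne0$, then
there is a left $R$-module $V$ for which the restriction
$H^1(W;V)\to H^1(M;V)$ is nonzero.
\end{prop}

\begin{proof}
Choose $0\ne z\in H_1(M;R)$. If $z$ is nonzero in $H_1(W;R)$, take
$V=C_1(W;R)/\p C_2(W;R)$. The quotient map $C_1(W;R)\to V$ is a cocycle
that is nonzero on $z$, so its restriction to $M$ is not a coboundary.

Otherwise $z=\p y$ for some $y\in H_2(W,\p W;R)$. Since $k\le n$, the
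classes $\ell_i,d_i$ map to $H_2(W;R)$. Their intersection matrix has
the block form $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$,
so it is invertible over $R$. By Lemma~\ref{lem:rank} they therefore
form a basis of $H_2(W;\SK)$. Invertibility also lets us subtract from
$y$ an $R$-linear combination of them, without changing $\p y$, so that
$y$ pairs trivially with all of them. The Poincar\'e dual
$u\in H^2(W;R)$ of $y$ then maps to zero in
$H^2(W;\SK)=\operatorname{Hom}_\SK(H_2(W;\SK),\SK)$. Thus $u=\beta(c)$
for some $c\in H^1(W;\SK/R)$, where $\beta$ is the Bockstein map. Now
$\beta(c|_M)=u|_M$ is dual to $\pm z\ne0$. So $c|_M\neq0$, and we take
$V=\SK/R$.
\end{proof}

We apply this to the following rings, which are closed under the
involution. Let $t\in\G_k$ map to a generator of $\G_1$. For $k\ge2$ let
$\bbk\subset\SK$ be the skew field of the commutator subgroup
$\G_k^{(1)}$. Put
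$$
R_1=\Q[t^{\pm1},(1-t)^{-1}],\qquad
R_k=\bigoplus_{i\in\Z}\bbk\,t^i\quad(k\ge2).
$$
The hypothesis on the Alexander polynomial enters only through the next
lemma. The estimate in its proof is Cochran's \cite[Corollary 4.8]{C}.

\begin{lem}\label{lem:nonzero}
Suppose $M=\pm M_L$, where the Alexander polynomial of $L$ has degree
$d$. If $d>2$, or if $k=1$ and $d=2$, then $H_1(M;R_k)\ne0$.
\end{lem}

\begin{proof}
Since $1-t$ acts invertibly on the rational Alexander module, that
module equals $H_1(M;R_1)$, which thus has dimension $d$.

Let $k\ge2$. Then $H_1(M;R_k)=H_1(M_\infty;\bbk)$, where $M_\infty$ is
the infinite cyclic cover. The infinite cyclic cover $E_\infty$ of $E_L$
has the homotopy type of a $2$-complex, with $H_1(E_\infty;\Q)=\Q^d$ and
$H_2(E_\infty;\Q)=0$. Map a wedge $B$ of $d$ circles to it, inducing an
isomorphism on $H_1(-;\Q)$, and pass to the mapping cylinder. The pair
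$(E_\infty,B)$ is $2$-dimensional, and its top boundary map is injective
over $\Q$. By Strebel's theorem and flatness, this map is injective over
$\bbk$. Hence $H_1(B;\bbk)$, which has dimension at least $d-1$, injects
into $H_1(E_\infty;\bbk)$. Up to homotopy,
$M_\infty=E_\infty\cup(D^2\times\mathbb R)$ is obtained by attaching one
$2$-cell. So $\dim_\bbk H_1(M_\infty;\bbk)\ge d-2>0$.
\end{proof}

\section{Obstructions from $\rho$-invariants}\label{sec:rho}

A closed $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\G$
have a \emph{von Neumann $\rho$-invariant} $\rho(M,\phi)\in\mathbb R$,
which changes sign with the orientation. For a knot $J$, let
$\rho_\Z(J)$ be the invariant of $M_J$ and its abelianization map. It is
the average of the Levine--Tristram signatures
\cite[Proposition 5.1]{COT2}, so it is additive under connected sum.

\begin{prop}\label{prop:rho}\leavevmode
\begin{itemize}
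\item[(1)] \textup{(Cheeger--Gromov \cite{ChG}; see
\cite[Section 2]{CT}.)} For each $M$ there is a constant $c_M$ such that
$|\rho(M,\phi)|<c_M$ for all $\G$ and $\phi$.
\item[(2)] \textup{(\cite[Section 5]{COT1}.)} Let $W$ be a $4$-manifold
with a homomorphism from $\pi_1(W)$ to a PTFA group with skew field
$\SK$. The sum of the $\rho$-invariants of the components of $\p W$ is
the $L^2$-signature of $W$ minus its ordinary signature. The
$L^2$-signature is zero if the intersection form on $H_2(W;\SK)$ is
nonsingular and vanishes on a subspace of half the dimension.
\end{itemize}
\end{prop}

The obstruction we need is a case of \cite[Theorem 4.2]{CK}, which
extends \cite[Theorem 4.2]{COT1}. We give the same proof in condensed
form.

\begin{thm}\label{thm:rho}
Let $W$ be an $(n.5)$-cylinder. The $\rho$-invariants of the components
of $\p W$, taken with respect to the maps to $\G_{n+1}(W)$, have sum
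zero.
\end{thm}

\begin{proof}
The $\ell_i$ and $d_i$ form a rational basis of $H_2(W)/I$ in which the
intersection form is metabolic, so $W$ has signature zero. Let $\SK$ be
the skew field of $\G_{n+1}$. By Lemma~\ref{lem:rank}, the form on
$H_2(W;\SK)$ is nonsingular of rank $2r$. It vanishes on the span of the
lifts $\tilde\ell_1,\dots,\tilde\ell_r$, so it suffices to show that
these are independent.

Choose a component $M$ of $\p W$ and let $N=\p W\setminus M$. Then
$H_3(W,N;\Q)\cong H^1(W,M;\Q)=0$. Pairing with the $d_j$ shows that the
$\ell_i$ are independent in $H_2(W,N;\Q)$. Enlarge
$C_*(W,N;\Q\G_{n+1})$ by $r$ free generators of degree $3$ whose
boundaries represent the $\tilde\ell_i$. The new complex has $H_3=0$
over $\Q$, and hence over $\SK$ by \eqref{eq:strebel}. So the
$\tilde\ell_i$ are independent in $H_2(W,N;\SK)$, and therefore in
$H_2(W;\SK)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

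From now on $n$, $K$ and $\Sigma$ are as in the Main Theorem. Let
$G=\pi_1(E_K)$, let $Y$ be $E_K$ cut open along $\Sigma$, and let
$i_\pm\colon\Sigma\to Y$ be the two push-offs. Loops in $Y$ lie in
$G^{(1)}$.

\begin{defn}[\cite{C,CK}]
The \emph{integral Alexander module of order $k$} is
$G^{(k+1)}/G^{(k+2)}$, as a module over $\Z[G/G^{(k+1)}]$. The
\emph{Seifert presentation of order $k$} of $\Sigma$ is the pair of maps
$$
(i_\pm)_*\colon H_1(\Sigma;\Z[G^{(1)}/G^{(k+1)}])\longrightarrow
H_1(Y;\Z[G^{(1)}/G^{(k+1)}]).
$$
\end{defn}

Let $\eta=\eta_1\cup\dots\cup\eta_m\subset E_K$ be a link that is
trivial in $S^3$, and let $J$ be a knot. Replace a tubular neighborhood
of each $\eta_j$ by a copy of $E_J$, gluing the meridian of $J$ to the
zero-framed longitude of $\eta_j$, and the longitude of $J$ to the
reversed meridian of $\eta_j$. The ambient manifold is again $S^3$, and
$K$ becomes a knot $K_*=K(\eta,J)$, the result of \emph{infection}.
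Equivalently, the strands of $K$ passing through a disk bounded by
$\eta_j$ are tied into $J$. The standard homology equivalences
$E_J\to\eta_j\times D^2$, extended by the identity, give a map
$f\colon E_{K_*}\to E_K$. Write $G_*=\pi_1(E_{K_*})$.

The following lemma is due to Cochran \cite[Section 8]{C} and, for
Seifert presentations, to Cochran and Kim \cite{CK}.

\begin{lem}\label{lem:same}
Suppose each $\eta_j$ lies in $Y$ and represents an element of
$G^{(n)}$. Then $f_*\colon G_*\to G$ is onto, its kernel lies in
$G_*^{(n+1)}$, and $K_*$ has properties \textup{(3)} and \textup{(4)} of
the Main Theorem.
\end{lem}

\begin{proof}
Let $P_j\subset G_*$ be the image of the group of the $j$-th copy of
$E_J$. By van Kampen's theorem, $f_*$ is onto and its kernel $N$ is
normally generated by the subgroups $[P_j,P_j]$. Suppose
$N\subset G_*^{(k)}$ with $0\le k\le n$. Then
$P_j\subset f_*^{-1}(G^{(k)})=G_*^{(k)}$, so $N\subset G_*^{(k+1)}$. By
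induction $N\subset G_*^{(n+1)}$. Thus $f$, which is the identity on the
boundary torus, induces the isomorphism in (3). This isomorphism
identifies the Alexander modules of orders $k\le n-1$.

The surface $\Sigma$ is untouched by the infection, so it is a Seifert
surface for $K_*$, and $f$ restricts to a map $Y_*\to Y$ commuting with
$i_\pm$. For $k\le n-1$ the coefficient system $G^{(1)}/G^{(k+1)}$ is
trivial on each $\eta_j\times D^2$. So $E_J\to\eta_j\times D^2$ is a
homology equivalence with these coefficients, and by Mayer--Vietoris so
is $Y_*\to Y$. Hence the Seifert presentations agree. The one of order
$0$, together with the intersection form of $\Sigma$, determines the
Seifert matrix.
\end{proof}

In this situation, any homomorphism $\psi\colon\pi_1(M_{K_*})\to\G$ with
$\G^{(n+1)}=1$ factors through $f_*$, giving
$\phi\colon\pi_1(M_K)\to\G$. If $\G$ is PTFA, the additivity formula
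\cite[Lemma 2.3]{CHL} (see also \cite[Proposition 3.2]{COT2}) states
that
\begin{equation}\label{eq:add}
\rho(M_{K_*},\psi)=\rho(M_K,\phi)+e\,\rho_\Z(J),\qquad
e=\#\{j:\phi(\eta_j)\ne1\}.
\end{equation}

Fix a finite generating set $X$ of $\pi_1(Y)$ and define
$S_k\subset\pi_1(Y)^{(k-1)}$ by \eqref{eq:S}. We use the same names for
the images in $G$, so that $S_k\subset G^{(k)}$. The next theorem
ensures that $e\ge1$ for our curves. It is proved in
Section~\ref{sec:affine}.

\begin{thm}\label{thm:survive}
Let $K_*$ be a knot whose group $G_*$ maps onto $G$ with kernel
contained in $G_*^{(n+1)}$. Let $W$ be an $n$-cylinder having
$\pm M_{K_*}$ as a boundary component, and let
$\phi\colon G\to\G_{n+1}(W)$ be the homomorphism induced by
$G_*\to\pi_1(W)$. Then $\phi(a)\ne1$ for some $a\in S_n$.
\end{thm}

To obtain the Gropes in (1) we need two known constructions.

\begin{prop}\label{prop:gropes}
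The following hold in the smooth category.
\begin{itemize}
\item[(1)] \textup{(\cite[Sections 3 and 4]{CT}; see also
\cite[Proposition 3.1]{Ho}.)} There is a knot $J$ with $\rho_\Z(J)\ne0$
that cobounds a Grope of height $2$ with the unknot.
\item[(2)] \textup{(\cite[Definition 4.4]{ChK},
\cite[Proposition 10.5]{CMP}, following \cite{CT,Ho,Cha}.)} Let $\alpha$
be an unknot disjoint from a knot $L$. Suppose that the zero-framed
longitude of $\alpha$ in $E_\alpha\times\{0\}$ bounds an immersed capped
grope of height $n$ in $E_\alpha\times[0,1]$ whose body is a Grope
disjoint from $L\times[0,1]$. If $J$ cobounds a Grope of height $2$ with
the unknot, then $L(\alpha,J)$ cobounds a Grope of height $n+2$ with
$L$.
\end{itemize}
\end{prop}

The caps in (2) are framed, and may meet the body and $L\times[0,1]$.
Such caps exist whenever the tips are null-homotopic: take generic
null-homotopies, correct their framings by boundary twists, and push
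intersections between caps down into the body. In particular the Grope
for $J$ can be capped in $S^3\times[0,1]$, as the references require.

The first half of the next proof adapts an argument from
\cite[Section 3]{CT}.

\begin{lem}\label{lem:axes}
Any elements $a_1,\dots,a_m\in\pi_1(Y)^{(n-1)}$ are represented, up to
free homotopy, by a link $\eta\subset Y$ that is trivial in $S^3$ and
has the following property. If $J$ cobounds a smooth Grope of height $2$
with the unknot, then $K(\eta,J)$ cobounds a smooth Grope of height
$n+2$ with $K$.
\end{lem}

\begin{proof}
A loop representing $a_j$ extends to a map $T_j\to Y$ of a grope of
height $n-1$. Begin with standard embeddings of the capped $T_j$ in
small disjoint balls $B_j\subset Y$. The boundary $\eta_j$ of $T_j$ is
unknotted in $B_j$, and a regular neighborhood of $T_j$ is a handlebody.
View $\Sigma$ as a disk with bands. The meridians of the bands normally
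generate $\pi_1(Y)$. Pushing a one-handle of a handlebody through a
band, along a suitable path, multiplies its class by any chosen
conjugate of that meridian or its inverse. After finitely many such
moves, each inclusion $T_j\subset Y$ is homotopic to the given map. The
moves are isotopies in $S^3$, and we let them carry along the caps and
the balls, which may now meet $\Sigma$. The balls remain disjoint, so
$\eta$ is a trivial link.

Infection along $\eta_j$ changes a knot only inside $B_j$. We perform
the infections one at a time and stack the resulting Gropes. It thus
suffices to verify the hypothesis of Proposition~\ref{prop:gropes}(2)
for $\alpha=\eta_j$ and a knot $L$ that agrees with $K$ in $B_j$.

Each cap of $T_j$ has its boundary in $Y$, so it meets $L$ algebraically
zero times. Push the capped grope into $E_\alpha\times[0,1]$ so that,
outside thin boundary collars, different caps lie at different levels.
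Within its own level, tube each cap along arcs of $L$, using thin nested
tubes, to remove its intersections with $L$. This preserves framings and
yields a Grope of height $n$ disjoint from $L\times[0,1]$. Its tips have
linking number zero with $\alpha$. Indeed, for $n=1$ they lie on a
Seifert surface for $\alpha$, and for $n>1$ their projections to $S^3$
miss one, namely the bottom surface of $T_j$. As $\pi_1(E_\alpha)=\Z$,
the tips are null-homotopic in $E_\alpha\times[0,1]$, and the Grope can
be capped there.
\end{proof}

\begin{proof}[{\bf Proof of the Main Theorem}]
Apply Lemma~\ref{lem:axes} to the elements $a_1,\dots,a_m$ of $S_n$ to
obtain $\eta$. Let $c=c_{M_K}$ be the Cheeger--Gromov constant, and let
$J_0$ be the unknot. Taking connected sums of copies of the knot in
Proposition~\ref{prop:gropes}(1), or of its mirror image, choose
$J_1,J_2,\dots$ so that
$$
\rho_\Z(J_i)>m\,\rho_\Z(J_{i-1})+2c .
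$$
Each $J_i$ cobounds a smooth Grope of height $2$ with the unknot. Put
$K_i=K(\eta,J_i)$ and $M_i=M_{K_i}$. Then $K_0=K$.

\smallskip\noindent{\bf Part (1)}: Lemma~\ref{lem:axes} gives the Grope.
Proposition~\ref{prop:gropesolv} and Lemma~\ref{lem:sum} give the other
two assertions.

\smallskip\noindent{\bf Parts (3) and (4)}: These follow from
Lemma~\ref{lem:same}.

\smallskip\noindent{\bf Parts (2) and (5)}: Let $i>j$ and $p\ge1$.
Suppose that $p$ copies of $M_i$ and $p$ copies of $-M_j$ form the
boundary of an $(n.5)$-cylinder $W$. Consider any copy of $M_i$ and any
copy of $M_j$, with their maps $\psi$ and $\psi'$ to $\G_{n+1}(W)$. In
\eqref{eq:add} we have $1\le e\le m$, by Lemma~\ref{lem:same} and
Theorem~\ref{thm:survive}. Therefore
$$
\rho(M_i,\psi)>\rho_\Z(J_i)-c>m\,\rho_\Z(J_j)+c>\rho(M_j,\psi').
$$
The $\rho$-invariants of the components of $\p W$ thus have positive
sum, contrary to Theorem~\ref{thm:rho}. So no such $W$ exists.

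For $p=1$ this says that $K_i$ and $K_j$ are not
$(n.5)$-solvequivalent. For general $p$, Lemma~\ref{lem:sum} shows that
$p(K_i-K_j)$ is not $(n.5)$-solvable. Since $K_i-K_j\in\SF_{(n)}$ by
Part (1), this proves (5). Proposition~\ref{prop:gropesolv} excludes a
Grope of height $n+2.5$ and completes (2).

\smallskip\noindent{\bf Part (6)}: We argue as in \cite{CK}. If $\Sigma$
has genus $g$, then every $K_i$ has a Seifert surface of genus $g$, so
$|s(K_i)|\le2g$ and $|\tau(K_i)|\le g$ by \cite{Ra,OS}. Both invariants
are integers, so they are constant on an infinite subsequence of
$K_1,K_2,\dots$. Keeping only $K_0$ and this subsequence preserves
(1)--(5).
\end{proof}

\section{Affine actions}\label{sec:affine}

It remains to prove Theorem~\ref{thm:survive}, whose notation we keep.
Let $\pi=\pi_1(W)$ and $M=\pm M_{K_*}\subset\p W$. For $k\le n+1$, let
$\phi_k\colon G\to\G_k$ be the projection of $\phi$; its image is the
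image of $\pi_1(M)$. Let $H\subset G^{(1)}$ be the image of $\pi_1(Y)$,
which is generated by $X$. By van Kampen's theorem, $G$ is generated by
$H$ and a meridian $\mu$, and with suitable base paths
\begin{equation}\label{eq:hnn}
\mu\,i_-(\gamma)\,\mu^{-1}=i_+(\gamma)\qquad(\gamma\in\pi_1(\Sigma)).
\end{equation}

\begin{lem}\label{lem:action}
For $1\le k\le n$, the group $G$ acts on a set $V_k$ in such a way that:
\begin{itemize}
\item[(a)] $\ker\phi_{k+1}$ acts trivially;
\item[(b)] no point is fixed by all of $G$;
\item[(c)] if $k=1$, then $\mu$ has a fixed point; if $k\ge2$, then
every $a\in G^{(1)}$ with $\phi_k(a)\ne1$ has exactly one fixed point.
\end{itemize}
\end{lem}

\begin{proof}
Since $G_*/G_*^{(2)}\cong G/G^{(2)}$, the Alexander polynomials of $K_*$
and $K$ have the same degree. By Lemma~\ref{lem:nonzero} and
Proposition~\ref{prop:class}, there are an $R_k$-module $V_k$ and a
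class in $H^1(W;V_k)$ that is nonzero on $M$. Represent the class by a
crossed homomorphism $c\colon\pi\to V_k$, so that $c(gh)=c(g)+g\,c(h)$.
Then
$$
g\cdot v=gv+c(g)
$$
defines an affine action of $\pi$ on $V_k$. The subgroup $\pi_r^{(k)}$
acts by translations of a rational vector space, so $\pi_r^{(k+1)}$ acts
trivially. Thus $G$ acts through $\phi_{k+1}$, which gives (a). If $v$
were fixed by $G$, then $c(g)=v-gv$ for all $g\in\pi_1(M)$, and $c$
would be a coboundary on $M$. This gives (b).

Finally, the fixed points of $g$ are the solutions of $(1-g)v=c(g)$.
There is exactly one whenever $1-g$ maps to a unit of $R_k$. For $k=1$,
the element $1-\phi_1(\mu)=1-t^{\pm1}$ is a unit. For $k\ge2$ and $a$ as
in (c), the element $1-\phi_k(a)$ is nonzero and lies in the skew field
$\bbk\subset R_k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:survive}}]
We show by induction on $k=1,\dots,n$ that $\phi_{k+1}$ is nontrivial on
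some element of $S_k$.

For $k=1$, suppose that $\phi_2$ kills $S_1=X$. Then $H$ acts trivially
on $V_1$, so a fixed point of $\mu$ is fixed by $G$. This contradicts
(b).

We record a consequence. The restriction of $\phi_2$ to $H$ is
nontrivial and takes values in the abelian group $\G_2^{(1)}$. The map
$(i_+)_*-(i_-)_*\colon H_1(\Sigma)\to H_1(Y)$ is onto, because
$A-A^{T}$ is unimodular for a Seifert matrix $A$. So $\phi_2$ is
nontrivial on some $i_\pm(\gamma)$. By \eqref{eq:hnn}, the element
$b=i_-(\gamma)$ satisfies
$$
b\in H,\qquad \mu b\mu^{-1}\in H,\qquad \phi_2(b)\ne1 .
$$

Now let $2\le k\le n$. By induction there is $a\in S_{k-1}$ with
$\phi_k(a)\ne1$. Let $v$ be its unique fixed point in $V_k$, and suppose
that $\phi_{k+1}$ kills $S_k$. For each $x\in X$, the transformations
$a$ and $xax^{-1}$ of $V_k$ then commute. So $a$ fixes the unique fixed
point $x\cdot v$ of $xax^{-1}$, which forces $x\cdot v=v$. Therefore $H$
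fixes $v$.

In particular $b$ and $\mu b\mu^{-1}$ fix $v$, so $b$ fixes both $v$ and
$\mu^{-1}\cdot v$. But $\phi_k(b)\ne1$, so $b$ has only one fixed point.
Hence $\mu$ fixes $v$ as well. Thus all of $G$ fixes $v$, contradicting
(b). This completes the induction, and the case $k=n$ is the theorem.
\end{proof}

\end{document}
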